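\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}

\title{\bf Pairings for Flats in the Hypercube:\\
Obstructions, Constructions, and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A $k$-flat in the $n^d$ hypercube is the $k$-dimensional counterpart of a
winning line in tic-tac-toe. A \emph{pairing} reserves two cells in every
$k$-flat so that no cell is reserved twice. This is possible only if there
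are at least twice as many cells as $k$-flats. For $k=1$, Hales and Jewett
conjectured that this counting condition is also sufficient.

We determine the dimensions $k$ in which their criterion is valid on all
large boards. If $k\le7$ and $n$ is sufficiently large, a pairing exists if
and only if the counting condition holds. For every $k\ge8$ the criterion
is false, and the largest $d$ that admits a pairing is $(1+o(1))n$.
The existence results follow from a normalized matching theorem for cells
and flats, which holds for every $k$ when $\eps n\le d\le(1-\eps)n$ and
$n$ is large.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Let $\Sigma$ be the alphabet
$\{\pm1,\ldots,\pm m\}$, with $0$ adjoined if $n$ is odd. The elements of
$\Sigma^d$ are called \emph{cells}. Consider a word of length $d$ over
$\Sigma\cup\{\pm t_1,\ldots,\pm t_k\}$ in which each variable $t_i$ occurs,
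with one sign or the other. Substituting all values
$t_1,\ldots,t_k\in\Sigma$ produces a set of $n^k$ cells, called a
\emph{$k$-flat}. The coordinates occupied by $\pm t_i$ form a \emph{block}
of the flat, and the other coordinates are its \emph{constants}. A flat is
\emph{axis-parallel} if all its blocks have size one. Each flat arises from
exactly $2^kk!$ words, so the number of $k$-flats is
\begin{equation}\label{eq:N}
N_k(n,d)=\frac1{2^kk!}\sum_{i=0}^k(-1)^{k-i}\binom ki(n+2i)^d .
\end{equation}

\begin{definition}
An \textbf{$(n,d,k)$-pairing} assigns to every $k$-flat of $\Sigma^d$ two of
its cells, in such a way that the pairs assigned to distinct flats are
disjoint.
\end{definition}

\begin{example}
The $5\times5$ board has $25$ cells and $12$ lines. In the following
well-known $(5,2,1)$-pairing, equal letters mark the two cells of a pair.
\[
\begin{array}{ccccc}
v&i&a&a&f\\ j&b&h&u&b\\ c&i&\cdot&g&c\\ d&u&h&d&f\\ j&e&e&g&v
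\end{array}
\]
\end{example}

An $(n,d,k)$-pairing can exist only if
\begin{equation}\label{eq:count}
2N_k(n,d)\le n^d .
\end{equation}
We refer to \eqref{eq:count} as the \emph{counting condition}.

\subsection{Pairings in positional games}

Suppose that two players take turns claiming cells, each trying to occupy a
whole $k$-flat. With a pairing, either player can stop the other by
answering every move with the second cell of the same pair. Hales and
Jewett~\cite{HJ} used Hall's theorem to find such strategies for $k=1$ when
$n$ is exponentially large in $d$. The assertion that \eqref{eq:count}
suffices for $k=1$ is known as their pairing conjecture; see Golomb and
Hales~\cite{GH} and Beck~\cite{Beck}. It predicts a pairing when $n$ exceeds
roughly $2d/\ln2\approx2.885d$. The best published result known to us is due
to Schroeppel and is presented in~\cite{GH}. It gives a pairing for $n\ge3d$.

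Flats of higher dimension are signed versions of the parameter sets of
Graham and Rothschild~\cite{GR}. Pairings for axis-parallel flats with $n=2$
were studied by Naimi and Sundberg~\cite{NS}. The question of whether
\eqref{eq:count} suffices for $k\ge2$ is the direct extension of the
Hales--Jewett problem, although we do not know of an earlier treatment of it.

\subsection{Our contributions}

We answer this question for every $k$ and all large $n$. Let $C_k(n)$ be the
largest $d$ that satisfies \eqref{eq:count}, and let $D_k(n)$ be the largest
$d$ for which an $(n,d,k)$-pairing exists. We will see that
\begin{equation}\label{eq:Lk}
C_k(n)=\bigl(L_k/2+o(1)\bigr)n,
\qquad\text{where}\quad (e^{L_k}-1)^k=2^{k-1}k! .
\end{equation}
In particular, the constant $L_k$ grows without bound.

\begin{theorem}\label{thm:main}
Fix $k\ge1$.
\begin{enumerate}
\item[(a)] If $k\le7$ and $n$ is sufficiently large, then for every $d$ an
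$(n,d,k)$-pairing exists if and only if $2N_k(n,d)\le n^d$.
\item[(b)] If $k\ge8$, then $(1-o(1))n\le D_k(n)\le n+O(\sqrt n)$, whereas
$L_k>2$. Hence, for all large $n$, there are linearly many values of $d$
that satisfy the counting condition but admit no pairing.
\end{enumerate}
\end{theorem}

For a set $S$ of cells, let $e(S)$ be the number of $k$-flats contained in
$S$. Both existence statements come from the next theorem. It says that the
incidence graph of cells and flats has the normalized matching property of
Graham and Harper~\cite{GrH}.

\begin{theorem}\label{thm:nmp}
For all $k\ge1$ and $\eps>0$ there is an $n_0$ such that, if $n\ge n_0$ and
$\eps n\le d\le(1-\eps)n$, then
\[
\frac{e(S)}{N_k(n,d)}\le\frac{|S|}{n^d}
\qquad\text{for every } S\subseteq\Sigma^d .
\]
\end{theorem}

Our proof uses compactness and does not give an explicit $n_0$. Thus small
boards are not settled here, and neither is the second-order term of
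$D_k(n)$ for $k\ge8$.

Section~\ref{sec:basic} collects some elementary facts.
Section~\ref{sec:necessary} exhibits an obstruction, unrelated to the total
number of flats, that appears as soon as $d$ is slightly larger than $n$.
In Section~\ref{sec:constructions} we construct fractional assignments of
flats to cells whose loads are nearly optimal. In Section~\ref{sec:proof}
we remove the remaining error by means of the axis-parallel flats, and
deduce both theorems. An extremal property of the Poisson distribution,
on which the constructions rest, is proved in the Appendix.

\section{Basic Properties of Pairings}\label{sec:basic}

From now on $k$ is fixed, and ``flat'' means $k$-flat. We write
$y_+=\max\{y,0\}$.

\begin{lemma}\label{lem:hall}
An $(n,d,k)$-pairing exists if and only if $2e(S)\le|S|$ for all
$S\subseteq\Sigma^d$.
\end{lemma}

\begin{proof}
The condition says that any $h$ flats cover at least $2h$ cells. Apply
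Hall's theorem~\cite{Hall} to the family that contains two copies of each
flat.
\end{proof}

\begin{lemma}\label{lem:monotone}
If an $(n,d+1,k)$-pairing exists, then so does an $(n,d,k)$-pairing.
Moreover, $N_k(n,d)/n^d$ is nondecreasing in $d$.
\end{lemma}

\begin{proof}
Fixing the last coordinate splits $\Sigma^{d+1}$ into $n$ copies of
$\Sigma^d$. A pairing restricts to each copy, and
$N_k(n,d+1)\ge nN_k(n,d)$.
\end{proof}

Expectations over cells refer to the uniform distribution. For a cell $x$,
let $x^{i,a}$ be the cell obtained by changing $x_i$ to $a$. Define the
\emph{boundary} of a set $S$ by
\[
\partial(S)=\sum_{i=1}^d
\Pr\bigl[x\in S\text{ and }x^{i,a}\notin S\text{ for some }a\in\Sigma\bigr].
\]

\begin{lemma}\label{lem:martingale}
Let $S$ have density $\rho=|S|/n^d$. Then $\partial(S)\ge\rho(1-\rho)$.
Furthermore, if $\xi\ge0$ and $\psi\colon\Sigma^d\to\mathbb R$ satisfies
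$\psi(x)-\E_a\psi(x^{i,a})\le\xi$ for all $x$ and $i$, then
\[
\E[\psi 1_S]\le\rho\,\E\psi+\xi\,\partial(S).
\]
\end{lemma}

\begin{proof}
By the Efron--Stein inequality~\cite{ES}, the variance of $1_S$ is at most
the sum over $i$ of its average variance on the axis-parallel lines of
direction $i$. On a line where $S$ has density $\phi$, this variance is $0$
if $\phi=1$ and is at most $\phi$ otherwise. This proves the first claim.

Next, write $\psi-\E\psi=\sum_i\Delta_i$, where
$\Delta_i=\E[\psi\mid x_1,\ldots,x_i]-\E[\psi\mid x_1,\ldots,x_{i-1}]$.
Each $\Delta_i$ is a conditional expectation of
$\psi(x)-\E_a\psi(x^{i,a})$, so $\Delta_i\le\xi$. Also, $\Delta_i$ sums to
zero on every line of direction $i$. Hence the lines contained in $S$
contribute nothing to $\E[\Delta_i1_S]$, and the second claim follows.
\end{proof}

\section{Necessary Conditions}\label{sec:necessary}

\begin{lemma}\label{lem:count}
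The estimate \eqref{eq:Lk} holds. We have $L_k<2$ for $k\le7$, and $L_k>2$
for $k\ge8$.
\end{lemma}

\begin{proof}
If $n\to\infty$ and $2d/n\to L$, then \eqref{eq:N} gives
\begin{equation}\label{eq:limit}
N_k(n,d)/n^d\to(e^L-1)^k/(2^kk!).
\end{equation}
Together with Lemma~\ref{lem:monotone}, this proves \eqref{eq:Lk}. The
number $e^{L_k}-1$ is the geometric mean of $1,4,6,\ldots,2k$, so it
increases with $k$. Finally, $6.38<e^2-1<6.4$, while
$2^6\,7!=322560<6.38^7$ and $2^7\,8!=5160960>6.4^8$.
\end{proof}

The second necessary condition comes from flats with large blocks.

\begin{lemma}\label{lem:obstruction}
Let $n\ge5$ and $j=\lceil2\sqrt{kn}\,\rceil$. If $d\ge n+kj$, then there is
no $(n,d,k)$-pairing.
\end{lemma}

\begin{proof}
Let $\cX$ consist of the flats whose blocks all have size at least $j$ and
which have exactly $2m$ constants, two of each absolute value $1,\ldots,m$.
This family is nonempty. Let $\deg(x)$ be the number of its members that
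contain the cell $x$.

Suppose that $x$ is obtained from $F\in\cX$ by substituting
$t_1,\ldots,t_k$. Process in order the indices $i$ with $t_i\ne0$. Pool the
$i$th block with the two current constants of absolute value $|t_i|$.
Choose any two coordinates of the pool to be constants, and let the others
form the new $i$th block. All constants and signs are read off from $x$.
The outcome is a member of $\cX$ that contains $x$.

The new $i$th block has at least three coordinates of the old $i$th block,
since $j\ge5$, and every other new block has at most two of them. Hence the
outcome determines the labels of its blocks, and therefore all the choices.
It follows that $\deg(x)\ge\binom{j+2}2^{w}$, where $w$ is the number of
nonzero $t_i$. Consequently,
\[
\Bigl|\bigcup_{F\in\cX}F\Bigr|
=\sum_{F\in\cX}\sum_{x\in F}\frac1{\deg(x)}
\le|\cX|\Bigl(1+\frac{2n}{j^2}\Bigr)^k
\le|\cX|\Bigl(1+\frac1{2k}\Bigr)^k<2|\cX| ,
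\]
which rules out a pairing.
\end{proof}

\section{Constructions}\label{sec:constructions}

In this section we fix $L\in(0,2)$ and a sequence of boards with
$n\to\infty$ and $d/m\to L$. All assertions are for sufficiently large $n$.
Put
\[
\pi_j=\frac{L^j}{j!},\qquad \omega_j=e^{-L}\pi_j,\qquad
\Lambda=e^L-1,\qquad \kappa=\frac1{2^kk!},\qquad
\lambda=\frac{N_k(n,d)}{n^d},\qquad \lambda_*=\kappa\Lambda^k .
\]
Thus $\omega$ is the Poisson distribution with mean $L$, and
$\lambda\to\lambda_*$ by \eqref{eq:limit}.

The following proposition is proved in the Appendix. Note that
$\binom{c+j}j\omega_{c+j}/\omega_c=\pi_j$ for all $c$, so both of its parts
are tight when $p=\omega$.

\begin{proposition}\label{prop:poisson}
There is a $\delta_1\in(0,1/4]$, depending only on $L$, such that the
following holds for every probability distribution $p$ on
$\{0,1,2,\ldots\}$.
\begin{enumerate}
\item[(i)] Suppose that $p$ has mean at most $L$ and $p_0>0$. Let $a_j$ be
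the infimum of $\binom{c+j}jp_{c+j}/p_c$ over all $c$ with $p_c>0$. Then
$a_1\le L$ and $\sum_{j\ge1}a_j\le\Lambda+\delta_1(a_1-L)$.
\item[(ii)] Suppose that $p$ has mean $L$. Let $a_j\in[0,\infty]$ be the
supremum of the same ratio over all $c$ with $p_{c+j}>0$, or $0$ if there is
no such $c$. If every $a_j$ is finite, then $a_1\ge L$ and
$\sum_{j\ge1}a_j\ge\Lambda+\delta_1(a_1-L)$.
\end{enumerate}
\end{proposition}

Set $\delta=\min\{\delta_1/k,\,1/50\}$, and for $s,t\ge0$ define
\[
H(s,t)=\kappa\bigl((s+t)^k-\delta s^k+\delta L^k\bigr).
\]
This function increases to infinity in each variable. Moreover,
\begin{align}
s\le L\ \text{ and }\ s+t\le\Lambda+\delta_1(s-L)
&\quad\Longrightarrow\quad H(s,t)\le\lambda_*,\label{eq:Hup}\\
s\ge L\ \text{ and }\ s+t\ge\Lambda+\delta_1(s-L)
&\quad\Longrightarrow\quad H(s,t)\ge\lambda_*.\label{eq:Hlow}
\end{align}
Indeed, in the first case
$\Lambda^k-(s+t)^k\ge\delta_1L^{k-1}(L-s)\ge\delta(L^k-s^k)$, and in the
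second case
$(s+t)^k-\Lambda^k\ge\delta_1s^{k-1}(s-L)\ge\delta(s^k-L^k)$.

\subsection{Rules and their loads}

\begin{definition}
A \textbf{rule} lets each flat pick one of its cells at random, subject to
the requirement that an axis-parallel flat picks each of its cells with
probability at least $\delta n^{-k}$. The \textbf{load} of the rule is the
function $\ell(x)=\sum_F\Pr[F\text{ picks }x]$.
\end{definition}

Every rule has average load $\E\ell=\lambda$.

We call the numbers $1,\ldots,m$ \emph{classes}. The \emph{count} of a class
$a$ in a cell $x$ is the number of $i$ with $|x_i|=a$. The \emph{profile}
$p(x)$ is the distribution in which $p_c(x)$ is the fraction of classes with
count $c$. For a flat $F$, the counts and the profile $p(F)$ are defined
using its constants only. All profiles have mean at most $d/m$. We measure
distances between distributions in the $\ell^1$ norm. If $x\in F$, then
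$\|p(x)-p(F)\|\le2k/m$.

Suppose we are given, for each $j\ge1$, a distribution $\theta(\cdot\mid j)$
on counts. The \emph{targeted rule} with kernel $\theta$ is as follows. An
axis-parallel flat picks a uniform cell with probability $\delta$. In all
other cases, a flat $F$ with block sizes $j_1,\ldots,j_k$ draws
$c_i$ from $\theta(\cdot\mid j_i)$, independently for each $i$. It then picks
a uniform tuple of distinct classes $b_1,\ldots,b_k$ whose counts in $F$ are
$c_1,\ldots,c_k$, and substitutes $t_i=\pm b_i$ with independent uniform
signs. If there is no such tuple, the flat \emph{defaults} and picks a
uniform cell.

To compute the load at $x$, choose distinct classes $b_1,\ldots,b_k$, with
counts $h_1,\ldots,h_k$ in $x$. Then choose which $c_i<h_i$ coordinates of
class $b_i$ remain constant, the others forming a block. This describes each
relevant flat $k!$ times. Apart from defaults, the load at $x$ is therefore
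\begin{equation}\label{eq:load}
\frac{\delta}{n^k}\binom dk+
\kappa\sum_{b_1,\ldots,b_k}\ \sum_{c_1,\ldots,c_k}
\bigl(1-\delta\,1_{\{h_i-c_i=1\text{ for all }i\}}\bigr)
\prod_{i=1}^k
\frac{\binom{h_i}{c_i}\theta(c_i\mid h_i-c_i)}{m\,p_{c_i}(x)+e_i},
\end{equation}
where $e_i=|\{i'\ge i:c_{i'}=c_i\}|-|\{i':h_{i'}=c_i\}|$. The product of the
denominators is the number of tuples available to the flat, and $|e_i|\le k$.
The first term of \eqref{eq:load} tends to $\kappa\delta L^k$. Define
\[
s(q)=\sum_c\theta(c\mid1)(c+1)\frac{q_{c+1}}{q_c},\qquad
t(q)=\sum_{j\ge2}\sum_c\theta(c\mid j)\binom{c+j}j\frac{q_{c+j}}{q_c}.
\]
Let $q=p(x)$. The number of tuples $b_1,\ldots,b_k$ with prescribed counts
lies between $\prod_i(mq_{h_i}-k)_+$ and $\prod_imq_{h_i}$. Estimating
\eqref{eq:load} term by term gives two bounds.
\begin{itemize}
\item[(U)] If $q_c>2k/m$ for every count $c$ used by $\theta$, then no flat
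through $x$ defaults, and $\ell(x)\le H(s,t)+o(1)$. Here $s$ and $t$ are
evaluated with each denominator $q_c$ replaced by $q_c-k/m$.
\item[(L)] In all cases $\ell(x)\ge H(s,t)-o(1)$. Here $s$ and $t$ are
evaluated with each numerator $q_{c+j}$ replaced by $(q_{c+j}-k/m)_+$ and
each denominator $q_c$ replaced by $q_c+k/m$.
\end{itemize}

We will also \emph{mix} rules. Take finitely many rules with loads
$\ell_\nu$, and nonnegative Lipschitz functions $\chi_\nu$ of the profile
whose sum is one. Let $F$ follow the $\nu$th rule with probability
$\chi_\nu(p(F))$. The result is again a rule. For $x\in F$ we have
$\chi_\nu(p(F))=\chi_\nu(p(x))+O(1/m)$. Hence its load at $x$ is a
combination of the numbers $\ell_\nu(x)$ with nonnegative coefficients of
sum $1+O(1/m)$. The index $\nu$ appears in this combination only if
$\chi_\nu$ is nonzero somewhere within distance $2k/m$ of $p(x)$.

\subsection{Rules with nearly optimal load}

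\begin{lemma}\label{lem:global}
For every $\beta>0$, there is a rule whose load is everywhere at most
$\lambda_*+\beta$, and a rule whose load is everywhere at least
$\lambda_*-\beta$.
\end{lemma}

\begin{proof}
Let $\cP$ be the set of distributions with mean at most $L$. It is compact,
and every profile is within $o(1)$ of it. It suffices to find, for each
$p\in\cP$, a radius $r_p>0$ independent of $n$ and rules that achieve the two
bounds, with $\beta/2$ in place of $\beta$, at all cells with
$\|p(x)-p\|<r_p$. For we may then cover $\cP$ by finitely many of the balls
of radius $r_p/4$, and mix the corresponding rules with weights proportional
to $(r_p/2-\|p(F)-p\|)_+$.

\smallskip\noindent\emph{Upper bound, $p_0>0$.}
Use a deterministic kernel. For $j\le J$, choose a count $c$ that nearly
attains the infimum $a_j$ in Proposition~\ref{prop:poisson}(i). For $j>J$,
choose $c=0$. The latter sizes contribute $\sum_{j>J}q_j/q_0$ to $t(q)$,
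which is small at $q=p$ when $J$ is large. The functions $s$ and $t$ are
continuous at $p$. The bound now follows from (U),
Proposition~\ref{prop:poisson}(i), and \eqref{eq:Hup}.

\smallskip\noindent\emph{Upper bound, $p_0=0$.}
Here $L\ge1$ and $p_1\ge2-L>0$. By averaging, some $c$ with $p_c>0$ satisfies
$(c+1)p_{c+1}/p_c\le L-p_1\le2(L-1)$. Use this count for $j=1$, and use the
count $1$ for all $j\ge2$. Then $t(q)\le(d/m-q_1-2q_2)/q_1$.

Put $M=L-p_1-2p_2$ and $v=1-p_1-p_2$. We have $M\ge3v$ and
$M=L-2+p_1+2v$. Hence $M\le3(p_1-2+L)\le3(L-1)p_1$. Up to arbitrarily small
errors near $p$, we thus have $s\le2(L-1)\le L$ and $t\le3(L-1)$. The
inequality $e^L\ge5(1+L-\ln5)$ gives
$5(L-1)\le\Lambda-1/2\le\Lambda-\delta_1L$. So (U) and \eqref{eq:Hup} apply
again.

\smallskip\noindent\emph{Lower bound, mean equal to $L$.}
For $j\le J$, choose a count that approaches the supremum $a_j$ in
Proposition~\ref{prop:poisson}(ii). Choose arbitrarily for the other sizes,
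and discard their contribution. If some $a_j$ is infinite, then (L) gives an
arbitrarily large lower bound near $p$. This includes the case where
$p_c=0<p_{c+j}$. Otherwise, take $J$ large and use (L),
Proposition~\ref{prop:poisson}(ii), and \eqref{eq:Hlow}.

\smallskip\noindent\emph{Lower bound, mean $L-\zeta$ with $\zeta>0$.}
Let every flat pick a uniform cell, and fix a large integer $h$. If $p(x)$
is close enough to $p$, then at least $\zeta m/2$ coordinates of $x$ are zero
or lie in classes of count greater than $h$. So at least $h\zeta m/8$ pairs
of coordinates have equal absolute values. Such a pair, together with any
$k-1$ other coordinates taken as singleton blocks, determines a flat through
$x$. Hence $\ell(x)\ge n^{-k}\binom{d-2}{k-1}h\zeta m/8$, which exceeds
$\lambda_*$ when $h$ is large.
\end{proof}

\subsection{A rule for typical cells}

Write $\dist(x)=\|p(x)-\omega\|$. Near the Poisson profile we need a rule
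whose load is nearly insensitive to a single coordinate.

\begin{lemma}\label{lem:local}
For every $\eta>0$, there are a rule with load $\ell_0$, a radius $r>0$, and
a function $G$ that is continuous at $\omega$ with $G(\omega)=\lambda_*$,
such that the following holds uniformly for $\dist(x)\le r$ and all $i$:
\[
\ell_0(x)=G(p(x))+o(1),\qquad
\E_a\bigl(\ell_0(x)-\ell_0(x^{i,a})\bigr)_+\le\frac{\eta}{2m}.
\]
\end{lemma}

\begin{proof}
We use a targeted rule. Let $\theta(\cdot\mid2)$ be binomial with parameters
$2$ and $L/4$, let $\theta(\cdot\mid3)$ be Bernoulli with parameter $3L/8$,
and let $\theta(0\mid j)=1$ for $j\ge4$. Define
\[
v_c=\sum_{j\ge2}\pi_j\sum_{i\le c<i+j}\theta(i\mid j),
\qquad\text{so that}\quad\sum_cv_c=Le^L-L .
\]
Since $\sum_{j\ge4}\pi_j\le L^4/15$, we have
\[
v_0\le\frac{L^2}2-\frac{L^3}{12}+\frac{17L^4}{480},\quad
v_1\le\frac{L^2}2+\frac{L^3}6+\frac{17L^4}{480},\quad
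v_2\le\frac{5L^3}{12}+\frac{17L^4}{480},\quad
v_3\le\frac{77L^4}{480}.
\]
As $L<2$, these give $v_c\le\frac{39}{40}L\pi_c$ for $c\le3$. For $c\ge4$ we
have $v_c=\sum_{j>c}\pi_j$.

It remains to choose $\theta(\cdot\mid1)$. Put
$\delta'=\delta(L/\Lambda)^{k-1}\le1/50$, and take a large integer $C\ge5$.
Set $g_c=Ac-B$ for $c\le C$ and $g_c=e^L$ for $c>C$, where $A$ and $B$ solve
\[
\sum_c\omega_cg_c=0,\qquad\sum_cc\,\omega_cg_c=(e^L-\delta')L .
\]
For large $C$ this linear system has a unique solution, and
$(A,B)\to(e^L-\delta')(1,L)$ as $C\to\infty$. Let
$w_c=\sum_{j>c}\omega_jg_j$. For $c\le3$ we have
$w_c\to(1-\delta'e^{-L})L\pi_c>v_c$. For large $C$ we also have $g_j\ge e^L$
for all $j\ge5$. Hence $w_c\ge v_c$ for all $c$, with equality for $c\ge C$.
Finally, $\sum_c(w_c-v_c)=(1-\delta')L$. We may therefore define
\[
\theta(c\mid1)=\frac{w_c-v_c}{(1-\delta')L}.
\]

Only counts below $C$ are used, so no flat through $x$ defaults when
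$\dist(x)$ is small. In \eqref{eq:load}, all classes of count greater than
$C$ behave alike: they occur only with $c_i=0$ and with numerator one. Thus
$\ell_0(x)$ is a constant plus a fixed rational function of $1/m$ and of the
variables $q_0,\ldots,q_C,q_{>C}$, where $q=p(x)$. This rational function is
smooth near $1/m=0$, $q=\omega$. In particular, the first assertion holds
with $G(q)=H(s(q),t(q))$, since $s(\omega)=L$ and $t(\omega)=\Lambda-L$.

At $\omega$ we have
$\nabla G=K\bigl(\nabla t+(1-\delta')\nabla s\bigr)$, where
$K=\kappa k\Lambda^{k-1}$. The term of $s$ or $t$ indexed by $(j,c)$ has
value $\pi_j\theta(c\mid j)$ at $\omega$, and is proportional to
$q_{c+j}/q_c$. It follows that
\[
\frac{\partial G}{\partial q_c}(\omega)
=K\,\frac{w_{c-1}-w_c}{\omega_c}=Kg_c\quad(c\le C),
\qquad
\frac{\partial G}{\partial q_{>C}}(\omega)=Ke^L,
\]
where $w_{-1}=0$.

Now fix $x$ and $i$, and let $c(a)$ be the count of the class $|a|$ among the
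coordinates other than $i$. By the mean value theorem, there is a number $z$
independent of $a$ such that
\[
m\,\ell_0(x^{i,a})=z+K\bigl(g_{c(a)+1}-g_{c(a)}\bigr)+\epsilon_a,
\qquad|\epsilon_a|\le\eta/8,
\]
provided that $r$ is small enough in terms of $C$. The middle term is absent
for $a=0$. It equals $KA$ when $a\ne0$ and $c(a)<C$, and otherwise it lies
between $-O(C)$ and $KA$. Therefore
\[
m\,\E_a\bigl(\ell_0(x)-\ell_0(x^{i,a})\bigr)_+
\le\frac\eta4+O(C)\Bigl(\sum_{c\ge C}\omega_c+r+o(1)\Bigr).
\]
Choosing first $C$ large and then $r$ small completes the proof.
\end{proof}

\section{Existence Proof}\label{sec:proof}

We keep the assumptions of Section~\ref{sec:constructions}. The first lemma
explains the requirement on axis-parallel flats in the definition of a rule.

\begin{lemma}\label{lem:leak}
There is a constant $\eta>0$ such that, for the load $\ell$ of any rule and
for every set $S$,
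\[
\frac{e(S)}{n^d}\le\E[\ell1_S]-\frac{2\eta}m\,\partial(S).
\]
\end{lemma}

\begin{proof}
The flats contained in $S$ contribute exactly $e(S)$ to the total load on
$S$. Suppose that $h$ of the axis-parallel lines through $x\in S$ leave $S$.
Then at least $\frac hk\binom{d-1}{k-1}$ axis-parallel flats through $x$ are
not contained in $S$. Each of them contributes at least $\delta n^{-k}$ to
$\ell(x)$. It remains to note that $\binom{d-1}{k-1}n^{-k}=\Theta(1/m)$.
\end{proof}

\begin{lemma}\label{lem:envelope}
For every $\eta>0$, there are rules with loads $\ell^+,\ell^-$ and functions
$\psi^+\ge\ell^+$ and $\psi^-\le\ell^-$ such that
\[
\E\psi^\pm=\lambda+o(1/m),\qquad
\psi^\pm(x)-\E_a\psi^\pm(x^{i,a})\le\eta/m\quad\text{for all }x,i .
\]
\end{lemma}

\begin{proof}
Take $\ell_0$, $r$, and $G$ from Lemma~\ref{lem:local}. For $u>0$, let
$\chi_u$ be the function of the profile that equals $1$ up to distance $u/2$
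from $\omega$, equals $0$ from distance $u$ on, and is linear in the distance
in between. Changing one coordinate of a cell changes $\chi_u$ by at most
$8/(um)$.

Choose positive constants in the following order: first
$\gamma\le\eta r/32$; then $r'\le r/8$ such that
$|G-\lambda_*|\le\gamma/2$ within distance $4r'$ of $\omega$; and then
$\beta\le\min\{\gamma,\eta r'/96\}$. Mix the rule of Lemma~\ref{lem:local},
with weight $\chi_{3r'}$, and either of the two rules of
Lemma~\ref{lem:global}, with weight $1-\chi_{3r'}$. Call the resulting loads
$\ell^+$ and $\ell^-$, respectively. Let $[y]_a^b$ denote the point of
$[a,b]$ nearest to $y$, and define
\begin{align*}
\psi^+&=\lambda_*+\chi_r\,[\ell_0-\lambda_*]_{-\beta}^{\gamma}
+3\beta(1-\chi_{r'}),\\
\psi^-&=\lambda_*+\chi_r\,[\ell_0-\lambda_*]_{-\gamma}^{\beta}
-3\beta(1-\chi_{r'}).
\end{align*}

If $\dist(x)\le r'$, then $\ell^+=\ell_0\le\psi^+$ at $x$. If
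$r'<\dist(x)\le4r'$, then
\[
\ell^+\le\max\{\ell_0,\lambda_*+\beta\}+o(1)
\le\max\{\ell_0,\lambda_*-\beta\}+3\beta=\psi^+ .
\]
At all other cells, $\ell^+\le\lambda_*+\beta\le\psi^+$. The proof that
$\ell^-\ge\psi^-$ is symmetric.

For $\psi=\psi^\pm$ and $y=x^{i,a}$, we have
\[
\psi(x)-\psi(y)\le\chi_r(x)\bigl(\ell_0(x)-\ell_0(y)\bigr)_+
+\frac{8\gamma}{rm}+\frac{24\beta}{r'm}.
\]
Averaging over $a$ and using Lemma~\ref{lem:local} gives the bound $\eta/m$.

Finally, the functions $\psi^+$, $\psi^-$, and $\ell^+$ are bounded
independently of $n$. They coincide whenever $\dist(x)$ is below a suitable
positive constant. For a uniform cell, each $p_c(x)$ tends to $\omega_c$ in
probability, so $\E\dist(x)\to0$. By McDiarmid's bounded differences
inequality~\cite{McD}, the three functions thus coincide outside a set of
density $e^{-\Omega(m)}$. Since $\E\ell^+=\lambda$, we obtain
$\E\psi^\pm=\lambda+o(1/m)$.
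\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nmp}]
If the theorem fails, there is a sequence of counterexamples with
$n\to\infty$ and $d/m\to L\in(0,2)$. Take $\eta$ from Lemma~\ref{lem:leak},
apply Lemma~\ref{lem:envelope}, and let $S$ have density $\rho$.
Lemmas~\ref{lem:leak} and~\ref{lem:martingale}, applied to $\ell^+$ and
$\psi^+$, give
\[
\frac{e(S)}{n^d}\le\rho\,\E\psi^+-\frac\eta m\,\partial(S)
\le\lambda\rho+\rho\cdot o(1/m)-\frac\eta m\,\rho(1-\rho).
\]
This is at most $\lambda\rho$ when $\rho\le1/2$. On the other hand,
$\E[\ell^-1_S]\le\lambda-\E\psi^-+\E[\psi^-1_S]$. So the same two lemmas give
\[
\frac{e(S)}{n^d}\le\lambda-(1-\rho)\E\psi^--\frac\eta m\,\partial(S)
\le\lambda\rho+(1-\rho)\cdot o(1/m)-\frac\eta m\,\rho(1-\rho).
\]
This is at most $\lambda\rho$ when $\rho\ge1/2$. The error terms do not
depend on $S$. Hence $e(S)\le\lambda|S|$ for all $S$ once $n$ is large,
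which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the range of Theorem~\ref{thm:nmp}, the counting condition implies
$2e(S)\le|S|$ for all $S$. By Lemma~\ref{lem:hall}, it then guarantees a
pairing.

Let $k\le7$. By Lemma~\ref{lem:count}, the ratio $C_k(n)/n$ tends to a limit
in $(0,1)$. So for large $n$ there is a pairing with $d=C_k(n)$, and
Lemma~\ref{lem:monotone} extends this to all smaller $d$.

Let $k\ge8$ and $0<\eps<1/2$. By Lemma~\ref{lem:count}, the counting
condition holds for $d=\lfloor(1-\eps)n\rfloor$ when $n$ is large. Hence
$D_k(n)\ge(1-o(1))n$. The upper bound is Lemma~\ref{lem:obstruction}.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:poisson}}

For $j\ge1$, consider the nonnegative nondecreasing functions
\[
f_0(j)=(j-L)_+,\qquad f_1(j)=1-\frac L{j+1}.
\]
Both are concave on $j\ge2$.

\begin{lemma}\label{lem:residues}
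There is a $\delta_1\in(0,1/4]$ with the following property. For each
$f\in\{f_0,f_1\}$ and $g\ge1$, there is a $\tau\in[0,f(g+1)]$ such that the
sums
\[
T_r=\sum_{i\ge0}\bigl(f(r+ig)-\tau\bigr)\pi_{r+ig}\qquad(1\le r\le g)
\]
satisfy $T_g\ge0$ and $T_r\le0$ for $r<g$. Moreover,
$T_1+\delta_1\tau\pi_1\le0$ if $g\ge2$.
\end{lemma}

\begin{proof}
With one exception, we take $\tau=f(g)$. Then $T_g\ge0$, which settles $g=1$.
We will use the bound $\pi_{r+s}\le2^s\pi_r/(s+1)!$, valid for $r\ge1$.

Let $g\ge3$ and $r<g$, and put $\sigma=f(g)-f(g-1)\le f(g)-f(r)$. By
concavity, $f(r+ig)-f(g)\le(r+(i-1)g)\sigma$ for $i\ge1$. Also,
\[
\sum_{i\ge1}\bigl(r+(i-1)g\bigr)\pi_{r+ig}
\le r\pi_{r+3}+2\sum_{s\ge5}\pi_{r+s}
\le\frac{\pi_r}3+\frac{\pi_r}6 .
\]
Hence $T_r\le-\frac12\bigl(f(g)-f(r)\bigr)\pi_r$. So for all $g\ge3$ it
suffices to take $\delta_1\le\frac12\bigl(1-f(1)/f(3)\bigr)$, and this bound
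is positive.

For $g=2$, it is enough to show that $T_1<0$ and then decrease $\delta_1$.
If $f=f_1$, then
\[
\frac{T_1}L\le-\frac{\pi_1}6+\frac{\pi_3}{12}+\frac13\sum_{j\ge5}\pi_j
\le\Bigl(-\frac16+\frac1{18}+\frac1{15}\Bigr)\pi_1<0 .
\]
If $f=f_0$ and $L<1$, then $T_1=L\cosh L-2\sinh L<0$. The exceptional case is
$f=f_0$ with $1\le L<2$. Here we take $\tau=2L/(e^L-1)$, which satisfies
$\tau\le4/(2+L)\le3-L=f(3)$. Then
\begin{align*}
T_2&=L(1-e^{-L})-\tau(\cosh L-1)=0,\\
T_1&=L(e^{-L}+L-1)-\tau\sinh L=L(L-2)<0 .\qedhere
\end{align*}
\end{proof}

Fix this $\delta_1$. Put $\tilde\pi_1=(1-\delta_1)\pi_1$, and
$\tilde\pi_j=\pi_j$ for $j\ge2$.

\begin{lemma}\label{lem:covariance}
Let $\alpha_1,\alpha_2,\ldots\ge0$ satisfy
$\sum_{j\ge1}\tilde\pi_j(\alpha_j-1)=0$, and let $f\in\{f_0,f_1\}$. The sum
$\sum_{j\ge1}\pi_jf(j)(\alpha_j-1)$ is nonnegative if
$\alpha_{i+j}\ge\alpha_i\alpha_j$ for all $i,j$. It is nonpositive if
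$\alpha_{i+j}\le\alpha_i\alpha_j$ for all $i,j$.
\end{lemma}

\begin{proof}
In the first case, let $g$ be the least index with $\alpha_g\ge1$. Then
$\alpha_{r+ig}\ge\alpha_r$ for $1\le r\le g$ and $i\ge0$. Take $\tau$ from
Lemma~\ref{lem:residues}. Since $f(j)\ge\tau$ for $j>g$,
\begin{align*}
\sum_{j\ge1}\pi_jf(j)(\alpha_j-1)
&=\sum_{j\ge1}\pi_j\bigl(f(j)-\tau\bigr)(\alpha_j-1)
+\delta_1\tau\pi_1(\alpha_1-1)\\
&\ge\sum_{r=1}^gT_r(\alpha_r-1)+\delta_1\tau\pi_1(\alpha_1-1)\ \ge\ 0 .
\end{align*}
In the second case, let $g$ be the least index with $\alpha_g\le1$. Both
inequalities are then reversed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
The bounds on $a_1$ follow by comparing $a_1p_c$ with $(c+1)p_{c+1}$ and
summing over $c$. For the remaining claims, put $u_c=p_c/\pi_c$ and
$b_j=a_j/\pi_j$. Since $\binom{c+j}j\pi_{c+j}=\pi_c\pi_j$, the number $b_j$
is the largest constant with $u_{c+j}\ge b_ju_c$ for all $c$ in case (i). In
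case (ii), it is the smallest nonnegative constant with $u_{c+j}\le b_ju_c$
for all $c$. Thus $b_{i+j}\ge b_ib_j$ in case (i), and $b_{i+j}\le b_ib_j$ in
case (ii). We must show that
\[
Z=\sum_{j\ge1}\tilde\pi_j(b_j-1)
\]
is nonpositive in case (i) and nonnegative in case (ii).

Define
\[
X=\sum_c(c-L)_+\,p_c,\qquad Y=\sum_c(L-c)_+\,p_c,\qquad
W=\sum_c(c-L)_+\,\pi_c=\sum_c(L-c)_+\,\pi_c .
\]
Then $X-Y$ is the mean of $p$ minus $L$. Because $L<2$, the ratio $Y/W$ is a
convex combination of $u_0$ and $u_1$. It equals $u_0$ when $L<1$.

(i) Suppose that $Z>0$. The series converges, as $a_j\le p_j/p_0$. So there
is a $z\in(0,1)$ for which the sequence $\alpha_j=z^jb_j$ satisfies the
hypothesis of Lemma~\ref{lem:covariance}. We have $zu_{c+j}\ge\alpha_ju_c$,
and hence
\[
zX\ge u_0\sum_{j\ge1}\pi_jf_0(j)\alpha_j\ge u_0W .
\]
If $L\ge1$, the identity $(j+1-L)\pi_{j+1}=L\pi_jf_1(j)$ also gives
\[
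zX\ge u_1L\sum_{j\ge1}\pi_jf_1(j)\alpha_j\ge u_1W .
\]
Therefore $zX\ge Y>0$. This implies $X>Y$, contrary to the bound on the mean.

(ii) Suppose that $Z<0$. We have $b_1\ge1$ and $b_j\le b_1^j$. So there is a
$z>1$ for which $\alpha_j=z^jb_j$ satisfies the hypothesis of
Lemma~\ref{lem:covariance}. Now $zu_{c+j}\le\alpha_ju_c$, and the last two
displays hold with all inequalities reversed. Thus $zX\le Y$. But $p_0>0$,
since $b_1$ is finite, and $p$ has mean $L$. Hence $X=Y>0$, a contradiction.
\end{proof}

\end{document}
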